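# Global stability and sharp relaxation rates for planar fronts of a nonlocal conservative phase kinetics equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlen and Orlandi proved that planar fronts of the Kawasaki–Kac equation in a cylinder of dimension $D\le3$ attract small localized perturbations. Their rates are $t^{-9/13+\delta}$ for the free energy and $t^{-5/52+\delta}$ in $L^1$. We prove that, in every dimension, every integrable perturbation, of any size and energy, relaxes in $L^1$ to the front selected by the conservation law. Under their moment condition we obtain the rates $t^{-1}$ and $t^{-1/4}$, and these exponents are optimal. We also identify the leading asymptotic term.

## 1. Setting and results

Let $D\ge1$ and $\Omega=\mathbb R\times\Lambda$, where $\Lambda$ is the $(D-1)$-torus of side $L$ with normalized measure. Write $x=(z,y)$, and let $\langle u\rangle(z)$ be the mean of $u$ over $\Lambda$. Let $\beta>1$, and let $J$ be a smooth radial probability density on $\mathbb R^D$ supported in the ball of radius $r$. We study
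$$\partial_tm=\nabla\cdot j(m),\qquad j(m)=\nabla m-\sigma(m)\,J*\nabla m,\qquad \sigma(m)=\beta(1-m^2).\tag{1}$$

Let $m_\beta>0$ solve $m_\beta=\tanh\beta m_\beta$. Put $\sigma_\beta=\sigma(m_\beta)<1$, $\kappa=1-\sigma_\beta$ and $Ku=u-J*u$. Let $W\ge0$ be the even double well with $W'(m)=\beta^{-1}\operatorname{artanh}m-m$ and $W(\pm m_\beta)=0$. The free energy and the chemical potential are
$$\mathcal F(m)=\int W(m)+\frac14\int_\Omega\int_{\mathbb R^D}J(\xi)\big(m(x+\xi)-m(x)\big)^2d\xi\,dx,\qquad \mu(m)=W'(m)+Km.$$
Thus $j(m)=\sigma(m)\nabla\mu(m)$.

By [DOPT2] (see [CO, §1]) there are a smooth odd function $\bar m(z)$ and $\alpha>0$ with
$$\bar m=\tanh(\beta J*\bar m),\qquad 0<\bar m'\le Ce^{-\alpha|z|},\qquad 0<m_\beta-|\bar m|\le Ce^{-\alpha|z|}.$$
The planar fronts are $\bar m_a=\bar m(\cdot-a)$. Put $e_*=\mathcal F(\bar m)$ and $\mathcal E(t)=\mathcal F(m(t))-e_*$. Our initial data lie in
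$$\mathcal X=\{m_0:\ |m_0|\le1,\ m_0-\bar m\in L^1(\Omega)\}.$$
Each $m_0\in\mathcal X$ determines a unique $a$ by $\int(m_0-\bar m_a)=0$.

### Previous results

Carlen and Orlandi [CO], extending the one-dimensional work [CCO], proved the following. If $D\le3$, $\int z^2(m_0-\bar m)^2\le c_0$, and $\|m_0-\bar m\|_2$ is small depending on $c_0$ and $\delta>0$, then
$$\mathcal E(t)\le Ct^{-9/13+\delta},\qquad\|m(t)-\bar m_a\|_1\le Ct^{-5/52+\delta}.$$
To my knowledge this is still the best result for (1).

More is known for the local Cahn–Hilliard equation.

- Small perturbations on the line are treated in [BKT, H]. Kwon and Shim [KS] prove asymptotic orbital stability for small $L^2$ perturbations.
- On the line, for energy below $3e_*$, Otto and Westdickenberg [OW] obtain $\mathcal E\lesssim t^{-1}$ for $\dot H^{-1}$ data. Under the same ceiling, Otto, Scholtes and Westdickenberg [OSW] obtain $t^{-3/2}$ for data with a first moment. For $L^1$ data they obtain $t^{-1/2}$ and boundedness of the $L^1$ distance.
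- Two transition layers, with energy below $4e_*$, are treated in [BSW].
- In cylinders with $D\le5$, De Luca, Goldman and Strani [DGS] obtain $t^{-1}$ for $\dot H^{-1}$ perturbations that are small in $L^\infty$.

Each of these results assumes smallness, or an energy ceiling that rules out additional fronts. We need neither.

### New results

Call $\mathcal K\subset\mathcal X$ *tight* if $\sup_{m_0\in\mathcal K}\int_{|z|>R}|m_0-\bar m|\to0$ as $R\to\infty$.

**Theorem 1 (global stability).** *Let $D\ge1$ and $m_0\in\mathcal X$. Put $u_0=m_0-\bar m_a$ and*
$$\Theta(t)=t^{-1/2}\|u_0\|_2+\int\min\Big(1,\frac{|z-a|}{\sqrt t}\Big)|u_0|\,dx,$$
*so that $\Theta(t)\to0$. Then for $t\ge1$,*
$$\|m(t)-\bar m_a\|_1\le C\,\Theta(t),\qquad 0\le\mathcal E(t)\le C\,t^{-1/2}\,\Theta(t)^2.$$
*The constant $C$ can be chosen uniformly on every tight set of initial data.*

**Corollary.** *Let $D\ge1$, $|m_0|\le1$ and $t\ge1$. With $C=C(c_0,\gamma,\beta,J,L,D)$:*

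| Hypothesis | Bound on $\mathcal E(t)$ | Bound on $\Vert m(t)-\bar m_a\Vert_1$ |
|---|---|---|
| $\int z^2(m_0-\bar m)^2\le c_0$ | $Ct^{-1}$ | $Ct^{-1/4}$ |
| $\int\lvert z\rvert^\gamma\lvert m_0-\bar m\rvert\le c_0$, with $0<\gamma\le1$ | $Ct^{-1/2-\gamma}$ | $Ct^{-\gamma/2}$ |

Indeed, both classes are tight. In the first, $\Theta\lesssim t^{-1/4}$ by Cauchy–Schwarz, and in the second $\Theta\lesssim t^{-\gamma/2}$. For large data the constant comes from compactness and is not explicit.

Let $g_t(z)=(4\pi\kappa t)^{-1/2}e^{-z^2/4\kappa t}$. The heat flow of $\langle u_0\rangle$ with absorption at $z=0$ is
$$w(z,t)=\int_0^\infty\big[g_t(|z|-s)-g_t(|z|+s)\big]\langle u_0\rangle(\pm s)\,ds,\qquad\pm z>0.\tag{2}$$

**Theorem 2 (asymptotics and optimality).** *Translate so that $a=0$. There is $\lambda(t)\to0$ such that $v(t)=m(t)-\bar m_{\lambda(t)}$ has the following properties.*

*(a) If $\int|z||u_0|=\infty$, then $\|v(t)-w(t)\|_1=o(\Theta(t))$.*

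*(b) If $\int|z||u_0|<\infty$, there are constants $M_\pm$ with*
$$\big\|v(t)-M_\pm|g_t'|\big\|_{L^1(\pm z>0)}=o(t^{-1/2}),\qquad\lambda(t)=\frac{M_++M_-+o(1)}{2m_\beta\sqrt{4\pi\kappa t}}.$$

*(c) Let $u_0=\epsilon\operatorname{sgn}(z)(1+|z|)^{-1-\gamma}$ with $0<\gamma<1$ and $0<\epsilon\le1-m_\beta$. Then for large $t$,*
$$\mathcal E(t)\simeq t^{-1/2-\gamma},\qquad\|m(t)-\bar m\|_1\simeq t^{-\gamma/2}.$$
*The same holds with $\gamma=1$ for some arbitrarily small, compactly supported $u_0$.*

By (c), no exponent in the Corollary can be improved, even for small data. For the first row, let $\gamma\downarrow1/2$.

### Method and credit

Section 3 shows that the solution splits into $N$ fronts whose separations diverge. Section 4, the main step, shows that the fronts travel a finite total distance, which forces $N=1$. Section 5 proves the rates.

The view of a front as an absorbing boundary is taken from [OW, OSW], and transverse averaging from [CO]. We also use Fourier splitting [S], subtraction of the heat flow [Wi], and the sliding method [BN]. Attraction between kinks is exploited for wave equations in [JKL].

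## 2. Tools

### The Cauchy problem

The following facts are standard. For $|m_0|\le1$, a fixed-point argument in Duhamel's formula gives a unique solution of (1). It satisfies $|m|\le1$ and is global, because $\rho=1\mp m$ solves the linear equation
$$\rho_t=\Delta\rho\pm\nabla\cdot\big(\rho\,\beta(1\pm m)\nabla J*m\big).$$
For $t\ge1/2$, all derivatives of $m$ are bounded independently of $m_0$.

The difference $u$ of two solutions solves $u_t=\Delta u+\nabla\cdot\Phi$ with $|\Phi|\le C(|u|+|\nabla J|*|u|)$. Hence
$$\|\varpi u(t)\|_p\le Ce^{Ct}\|\varpi u(0)\|_p,\qquad p=1,2,\tag{3}$$
for every bounded weight $\varpi(z)>0$ with $\varpi(z+s)\le(1+|s|)\varpi(z)$.

For $m_0\in\mathcal X$, the mass $\int(m-\bar m)$ is conserved, and $m-\bar m\in C([0,\infty);L^1)\cap C^1((0,\infty);H^l)$ for all $l$. The strong maximum principle gives $\|m(t)\|_\infty<1$ for $t>0$. Consequently
$$\dot{\mathcal E}=-\mathcal I,\qquad\mathcal I=\int\sigma(m)|\nabla\mu(m)|^2\ge\beta^{-1}\|j(m)\|_2^2,\qquad\int_1^\infty\mathcal I\,dt<\infty.\tag{4}$$

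### Four lemmas

Fix an even probability density $\psi\in C_c^\infty(-1,1)$. Let $\mathcal B=W''(\bar m)+K=\sigma(\bar m)^{-1}-J*$. The first lemma is a form of the spectral gap of [DOPT1].

**Lemma 1.** *If $\int\psi(z)v\,dx=0$, then $(v,\mathcal Bv)\ge c\|v\|_2^2$.*

*Proof.* Since $\mathcal B\bar m'=0$, for $v=h\bar m'$ we have
$$(v,\mathcal Bv)=\tfrac12\iint J(\xi)\,\bar m'(x)\bar m'(x+\xi)\big(h(x+\xi)-h(x)\big)^2.$$
So $\mathcal B\ge0$, and its kernel is spanned by $\bar m'$. The operator $\sigma(\bar m)\mathcal B$ is a compact perturbation of the invertible operator $1-\sigma_\beta J*$. Thus $\mathcal B$ is Fredholm, and it is coercive on $\{\bar m'\}^\perp$. Finally, if $v=v^\perp+s\bar m'$ and $\int\psi v=0$, then $|s|\le C\|v^\perp\|_2$. ∎

We will localize with the identity, valid for bounded $\omega$,
$$(\omega^2v,Kv)=(\omega v,K(\omega v))-\tfrac12\iint J(\xi)\big(\omega(x+\xi)-\omega(x)\big)^2v(x)v(x+\xi).\tag{5}$$

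**Lemma 2.** *Let $n-\bar m\in H^1$, $\|n\|_\infty<1$ and $\nu=\mu(n)$. For every $s\in\mathbb R$,*
$$|\langle\nu\rangle(s)|+\|\nu\|_{L^2(|z-s|\le1)}\le C\big(1+|s|^{1/2}+\|n-\bar m\|_2\big)\|\nabla\nu\|_2.$$

*Proof.* Translation invariance of $\mathcal F$ gives $\int\nu\,\partial_zn=0$. Therefore $\int\nu\bar m'=\int(n-\bar m)\partial_z\nu$. Average the inequality
$$|\langle\nu\rangle(s)-\langle\nu\rangle(z)|\le|s-z|^{1/2}\|\nabla\nu\|_2$$
against the probability density $\bar m'(z)/2m_\beta$. This bounds $\langle\nu\rangle(s)$. Poincaré's inequality on $\Lambda$ gives the rest. ∎

**Lemma 3.** *Let $H\ge0$ be $C^1$ on $[t_1,T]$, $t_1>0$, and let $p,q\ge0$. Suppose $\dot H\le-q^2$ and $H^{1/2}\le\frac14\sqrt t\,q+p$. Then $Z=(tH)^{1/2}$ satisfies*
$$\int_{t_1}^Tq\le2Z(t_1)+3\int_{t_1}^Tt^{-1/2}p,\qquad TZ(T)\le t_1Z(t_1)+3\int_{t_1}^Tt^{1/2}p.$$

*Proof.* We may assume $H>0$, since $H$ and $q$ vanish after the first zero of $H$. Then
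$$\dot Z\le\frac Z{2t}-\frac{tq^2}{2Z}.$$
If $H^{1/2}\ge2p$, then $tq^2\ge4H$ and $\dot Z\le-Z/t$. Otherwise $Z/t\le2t^{-1/2}p$. In both cases $\dot Z+Z/t\le3t^{-1/2}p$. This gives the second claim, and also $\int Z/t\le Z(t_1)+3\int t^{-1/2}p$. The first claim now follows from $q\le\frac{tq^2}{2Z}+\frac Z{2t}\le-\dot Z+\frac Zt$. ∎

Let $\mathcal L=\Delta(1-\sigma_\beta J*)$. Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ for $z\le0$ and $\chi=1$ for $z\ge1$. Define
$$\mathcal Ou(z,y)=(\chi u)(z,y)-(\chi u)(-z,y).$$

**Lemma 4.** *Suppose $u$ is bounded, $\chi u\in C([0,T];L^1)$, and $u_t=\mathcal Lu+\nabla\cdot Q+F$ for $z>-1$. Then $V=\mathcal Ou$ solves $V_t=\mathcal LV+\nabla\cdot\tilde Q$ on $\Omega$, with*
$$\|\tilde Q\|_1\le C\big(\|Q\|_{L^1(z>0)}+\|zF\|_{L^1(z>0)}+\|u\|_{L^1(|z|\le r+1)}\big).$$
*Moreover $\hat V(k,t)=\int Ve^{-ikz}dx$ satisfies*
$$|\hat V(k,T)|\le e^{-\kappa k^2T}|\hat V(k,0)|+|k|\int_0^T\|\tilde Q\|_1\,dt.\tag{6}$$

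*Proof.* We have $(\chi u)_t=\mathcal L(\chi u)+\nabla\cdot(\chi Q-2\chi'ue_1)+F_1$, where
$$F_1=\chi F-\chi'Q_1+\chi''u-\sigma_\beta\big(\chi\,\Delta J*u-\Delta J*(\chi u)\big).$$
The commutator is supported in $|z|\le r+1$ and depends only on the values of $u$ there. The operator $\mathcal L$ commutes with reflection in $z$. Also $F_1(z,y)-F_1(-z,y)=\partial_z\Phi$, where
$$\Phi=-\int_{|z|}^\infty\big(F_1(s,y)-F_1(-s,y)\big)ds,\qquad\|\Phi\|_1\le2\|zF_1\|_1.$$
This proves the first claim. For (6), the symbol of $\mathcal L$ on functions of $z$ is $-k^2(1-\sigma_\beta\hat J(ke_1))\le-\kappa k^2$. ∎

## 3. Resolution into fronts

Fix $m_1\in(0,m_\beta)$ with $\theta:=\sigma(m_1)<1$. We will use the mean value formula
$$\tanh\beta s-\tanh\beta s'=\sigma(\tau)(s-s'),\qquad\tau\text{ between }\tanh\beta s\text{ and }\tanh\beta s'.\tag{7}$$

**Lemma 5.** *If $m:\Omega\to[-1,1]$ is smooth, $j(m)=0$ and $\mathcal F(m)<\infty$, then $m\equiv\pm m_\beta$ or $m=\pm\bar m_s$ for some $s$.*

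*Proof.* We have $|\nabla m|\le C(1-m^2)$. If $|m|=1$ at some point, then $m$ is constant and has infinite energy. So $|m|<1$, and $\mu(m)$ is constant. As $m$ is Lipschitz and $W(m)\in L^1$, $m$ tends uniformly to one of $\pm m_\beta$ at each end. Hence $\mu(m)=0$, that is, $m=\tanh(\beta J*m)$. Taking suprema gives $|m|\le m_\beta$.

By symmetry assume $m\to m_\beta$ as $z\to+\infty$. Choose $R$ so that $m,\bar m\ge m_1$ for $z\ge R$, and put $h_s=\bar m_s-m$. We claim:

$(*)$ If $h_s\le0$ on the slab $\{s-R\le z\le R\}$, then $h_s\le0$ everywhere.

Indeed, at a point where $h_s>0$, either $m_1\le m<\bar m_s$ or $m<\bar m_s\le-m_1$. By (7), $h_s\le\theta\sup h_s$ at all such points, which is impossible if $\sup h_s>0$.

For $s>2R$ the slab is empty, so $h_s\le0$. Let $s_*=\inf\{s:h_s\le0\}$. If $s_*=-\infty$, then $m\equiv m_\beta$. Otherwise $h_{s_*}\le0$, and by $(*)$ and compactness of the slab it vanishes somewhere. At any zero, (7) gives $J*h_{s_*}=0$. So the zero set is invariant under translation by the open symmetric set $\{J>0\}$. Hence $h_{s_*}\equiv0$. ∎

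In the rest of Sections 3–4, fix $m_0\in\mathcal X$. Constants may depend on this solution but not on time, and $t_0$ is a sufficiently large time.

Define $w$ by (2) with $u_0=m_0-\bar m$. For $l\le2$,
$$\|\partial_z^lw\|_{L^p(z\ne0)}\lesssim t^{-l/2-(1-1/p)/2}.\tag{8}$$
Differentiating the kernel in (2) also gives
$$|w_z|\lesssim\frac{\eta(t)}t,\qquad|w|\lesssim|z|\frac{\eta(t)}t\qquad(0<|z|\le\sqrt t),\tag{9}$$
where
$$\eta(t)=t^{-1/4}+\int\min\Big(\frac{|z|}{\sqrt t},\frac{\sqrt t}{|z|}\Big)|u_0|\,dx.$$
Put $\eta_l=\sup_{[2^{l-1},2^l]}\eta$. Since $u_0\in L^1$, summing geometric series under the integral gives
$$\sum_{l\ge1}\eta_l<\infty.\tag{10}$$

We subtract the heat flow and set
$$n=m-w,\qquad\nu=\mu(n),\qquad q=\|\nabla\nu\|_2,\qquad P=\psi*\langle n\rangle.$$
The next lemma shows in particular that $\nu$ is defined for large $t$.

**Lemma 6.** *There is an odd $N$ such that, for $t\ge t_0$, $P(\cdot,t)$ has exactly $N$ zeros $z_1(t)<\dots<z_N(t)$. They are $C^1$ in $t$, $|P_z(z_i)|\ge c$, and $z_{i+1}-z_i\to\infty$. Put*
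$$\phi=\operatorname{sgn}(P)\operatorname{dist}(z,\{z_i\}),\qquad m^*=\bar m\circ\phi.$$
*Then $\|n-m^*\|_\infty\to0$ and $\liminf_{t\to\infty}\mathcal F(n)\ge Ne_*$.*

*Proof.* Take any $t_l\to\infty$ and $s_l\in\mathbb R$. Along a subsequence, $m(\cdot+s_le_1,t_l+\cdot)$ converges locally smoothly. By (4) and Fatou's lemma the limit has zero flux and finite energy. Since $\|w\|_\infty\to0$, the functions $n(\cdot+s_le_1,t_l)$ converge locally uniformly to a profile $m_\infty$ listed in Lemma 5. Also $P(\cdot+s_l,t_l)\to\psi*m_\infty$ in $C^1_{\rm loc}$.

If the $s_l$ are zeros of $P$, then $m_\infty=\pm\bar m$. Since $(\psi*\bar m)'>0$, at large times the zeros are uniformly nondegenerate and their mutual distances diverge. Moreover $P\to\pm m_\beta$ as $z\to\pm\infty$, locally uniformly in $t$. By the implicit function theorem the number of zeros is finite, odd and constant, and the zeros are $C^1$.

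For general $s_l$ there are two cases. If $m_\infty=\pm m_\beta$, then $\phi(s_l,t_l)\to\pm\infty$. If $m_\infty=\pm\bar m_s$, then $\phi(z+s_l,t_l)\to\pm(z-s)$ locally uniformly. In both cases the translates of $m^*$ also converge to $m_\infty$. Hence $\|n-m^*\|_\infty\to0$.

The last claim follows by keeping only the energy in the disjoint slabs $|z-z_i|\le R$, and letting $t\to\infty$ and then $R\to\infty$. ∎

Thus $|m|,|n|\le1-c$ for $t\ge t_0$. In this range $W'^2\lesssim W$, so
$$\|\nu\|_2\lesssim\mathcal F(m)^{1/2}+\|w\|_2\lesssim1.$$
Define $\mathcal G=\mathcal F(n)-Ne_*$. The next lemma expresses that fronts attract each other.

**Lemma 7.** *For $t\ge t_0$, $\mathcal G\le C\|\nu\|_2^2$.*

*Proof.* Let $\ell_i(z)=(-1)^{i-1}(z-z_i)$ and $\phi_1=\ell_1$. Put $\phi_i=\min(\phi_{i-1},\ell_i)$ for even $i$, and $\phi_i=\max(\phi_{i-1},\ell_i)$ for odd $i>1$. By induction, $\phi_i$ is 1-Lipschitz, equals $\phi_{i-1}$ to the left of $(z_{i-1}+z_i)/2$, and equals $\ell_i$ to the right. So $\phi_N=\phi$.

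Since $J\ge0$, any two profiles satisfy
$$\mathcal F(\min(h,h'))+\mathcal F(\max(h,h'))\le\mathcal F(h)+\mathcal F(h').$$
As $\bar m$ is increasing and $\mathcal F\ge0$, induction gives $\mathcal F(m^*)\le Ne_*$.

Let $v=n-m^*$. Since $P(z_i)=0$ and $\bar m$ is odd, $\int\psi(z-z_i)v=0$ for each $i$. Let $\ell$ be the smallest gap between fronts. Choose $\omega_i(z)$ with $\sum\omega_i^2=1$, $|\omega_i'|\le C/\ell$, and $\omega_i=1$ on $|z-z_i|\le\ell/4$. If $N=1$, take $\omega_1=1$.

On the support of $\omega_i$, we have $W''(m^*+sv)-W''(\bar m_{z_i})\to0$ uniformly for $s\in[0,1]$. Apply (5), and Lemma 1 to each $\omega_iv$. For large $t$ we get
$$\int W''(m^*+sv)v^2+(v,Kv)\ge c\|v\|_2^2.$$
By Taylor's formula at $n$,
$$\mathcal F(n)-\mathcal F(m^*)\le(\nu,v)-\tfrac c2\|v\|_2^2\le C\|\nu\|_2^2.\qquad∎$$

Let $\mathcal R=\sum_{l\ge0}\theta^l(J*)^l$, a bounded operator on every $L^p$. Put $\Gamma=e^{-\alpha|\phi|}$, decreasing $\alpha$ if necessary.

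**Lemma 8.** *For $t\ge t_0$,*
$$\big||n|-m_\beta\big|\le\mathcal R|\nu|+C\Gamma,\qquad|\nabla n|\le\mathcal R|\nabla\nu|+C\Gamma.$$

*Proof.* By Lemma 6 there is $R_0$ such that, wherever $|\phi|\ge R_0$, $n$ has one sign and $|n|\ge m_1$ on the surrounding ball of radius $r$. Use (7) and the identities
$$n=\tanh\beta(\nu+J*n),\qquad\nabla n=\sigma(n)(\nabla\nu+J*\nabla n).$$
Both pairs $(h,h_0)=(||n|-m_\beta|,|\nu|)$ and $(|\nabla n|,|\nabla\nu|)$ then satisfy
$$h\le h_0+\theta J*h+C\mathbf 1_{|\phi|<R_0}.$$
Since $h$ is bounded, we may iterate. Finally $\mathcal R\mathbf 1_{|\phi|<R_0}\le C\Gamma$, because $(J*)^l$ has range at most $lr$. ∎

## 4. Only one front survives

**Proposition 9.** *For every $m_0\in\mathcal X$ there is $a_\infty$ with $\|m(t)-\bar m_{a_\infty}\|_\infty\to0$.*

*Proof.* **Step 1: the forced energy inequality.** Put $A=1+\max_i|z_i|$. Differentiating $P(z_i,t)=0$ gives
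$$|\dot z_i|\lesssim\|j(m)\|_{L^2(|z-z_i|\le1)}+\|w_t\|_\infty\lesssim\mathcal I^{1/2}+t^{-3/2}.\tag{11}$$
By (4), $\int_1^t\mathcal I^{1/2}=o(\sqrt t)$, so $A=o(\sqrt t)$. Lemma 8 gives $\|n-\bar m\|_2\lesssim A^{1/2}$. Lemma 2 then gives
$$|\langle\nu\rangle(s)|+\|\nu\|_{L^2(|z-s|\le1)}\lesssim(A+|s|)^{1/2}q.\tag{12}$$

A direct computation shows that $j(m)=j(n)+\kappa\nabla w+S$, where
$$S=\sigma_\beta K\nabla w+(\sigma_\beta-\sigma(m))J*\nabla w+(\sigma(n)-\sigma(m))J*\nabla n.$$
Let $[w_z]=w_z(0+)-w_z(0-)$. By (9) and $A=o(\sqrt t)$,
$$|[w_z]|+\|\Gamma\,J*w_z\|_2\lesssim\eta/t,\qquad\|\Gamma w\|_2\lesssim A\eta/t.$$
Here the region $|z|>\sqrt t-r$ contributes only $O(e^{-c\sqrt t})$. By Lemma 8, the three terms of $S$ are bounded in $L^2$ by constant multiples of
$$|[w_z]|+\|w_{zz}\|_{L^2(z\neq0)},\qquad(\|\nu\|_2+\|w\|_2)\|w_z\|_\infty+\|\Gamma\,J*w_z\|_2,\qquad\|w\|_\infty q+\|\Gamma w\|_2,$$
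respectively. Using (8) and $\eta\ge t^{-1/4}$, we obtain
$$\|S\|_2\lesssim t^{-1/2}q+t^{-1}\|\nu\|_2+A\eta/t.\tag{13}$$
Integrate by parts in $\dot{\mathcal G}=(\nu,m_t-w_t)$ and use (12):
$$\dot{\mathcal G}=-\int\nabla\nu\cdot(j(n)+S)+\kappa[w_z]\langle\nu\rangle(0)\le-cq^2+Cq\big(\|S\|_2+A\eta/t\big).\tag{14}$$

**Step 2: the path length.** Define
$$X(t)=A(t_0)+\int_{t_0}^t\Big(q+\max_i|\dot z_i|+s^{-3/4}\|\nu\|_2\Big)ds\ \ge A(t),\qquad b(t)=X(t)+t^{1/4}.$$
We have $q\lesssim\|j(m)\|_2+\|w_z\|_2+\|S\|_2$. So (13) gives $q\lesssim\mathcal I^{1/2}+o(t^{-1/2})$. Hence $X$ and $b$ are $o(\sqrt t)$. Our goal is to show that $X$ is bounded.

**Step 3: Fourier splitting.** We claim that for large $T$ and $b(T)\le R\le\sqrt T$,
$$\|\nu(T)\|_2\lesssim R\,q(T)+R^{-3/2}b(T)^{1/2}X(T).\tag{15}$$

Fix $T$, and write $b=b(T)$ and $u=n-m_\beta$. For $z>0$ and $0<t\le T$,
$$u_t=\mathcal Lu+\nabla\cdot Q,\qquad Q=(\sigma_\beta-\sigma(m))J*\nabla m+\sigma_\beta K\nabla w.$$
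For $t_0\le t\le T$ all fronts lie in $|z|\le b-T^{1/4}$. So on $U=\{z>b-r-1\}$ we have $n>0$ and $\|\Gamma\|_{L^2(U)}\lesssim T^{-2}$. Lemma 8 gives
$$\|u\|_{L^2(U)}\lesssim\|\nu\|_2+T^{-2},\quad\|\nabla u\|_{L^2(U)}\lesssim q+T^{-2},\quad\|u\|_{L^2(|z-b|\le r+1)}\lesssim b^{1/2}q+T^{-2}.\tag{16}$$
For the last bound we used (12) in the form
$$\sum_l\theta^l\|\nu\|_{L^2(|z-b|\le(l+1)r+1)}\lesssim\sum_l\theta^l(l+1)\,b^{1/2}q.$$

By (8) and (16), for $t_0\le t\le T$,
$$\|Q\|_{L^1(z>b)}\lesssim(\|\nu\|_2+t^{-1/4})(q+t^{-3/4})+t^{-1}\lesssim q+t^{-3/4}\|\nu\|_2+t^{-1}.$$
For $t\le t_0$, $u$ is bounded, and (3) and (8) give $\|Q\|_1\lesssim t^{-1/2}$.

Apply Lemma 4 with the origin moved to $z=b$. Then
$$\int_0^T\|\tilde Q\|_1\lesssim b^{1/2}X(T)+\log T\lesssim b^{1/2}X(T).$$
Since $\langle u(0)\rangle=\bar m-m_\beta$ and $V$ is odd, $|\hat V(k,0)|\lesssim|k|$. So (6) gives
$$\|\hat V(T)\|_{L^2(|k|\le1/R)}\lesssim R^{-3/2}b^{1/2}X(T).$$

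For high frequencies, write $\partial_z\langle V\rangle=h_1+h_2$, where $h_1$ and $h_2$ are the even extensions of $\chi\langle u_z\rangle$ and $\chi'\langle u\rangle$. By (16) and $b\le R$,
$$\|\hat V(T)\|_{L^2(|k|>1/R)}\lesssim R\|h_1\|_2+R^{1/2}\|h_2\|_1\lesssim Rq(T)+RT^{-2}.$$
Note that $RT^{-2}\le R^{-3/2}$.

Plancherel's theorem and Poincaré's inequality on $\Lambda$ now bound $\|u(T)\|_{L^2(z>b+1)}$ by the right side of (15). Since $|\nu|\lesssim|u|+J*|u|$, the same bound holds for $\nu$ on $z>b+r+1$. The region $z<-b-r-1$ is symmetric. In between, (12) gives $\|\nu\|_{L^2(|z|\le b+r+1)}\lesssim bq\le Rq$. This proves (15).

**Step 4: closing the estimates.** Put $f=\eta X/t$ and $\zeta=(b/\sqrt t)^{1/2}$, so that $\zeta\to0$. Taking $R=\sqrt t$ in (15) gives
$$t^{-3/4}\|\nu\|_2\lesssim t^{-1/4}q+t^{-5/4}X\le t^{-1/4}q+f.$$
So (13) becomes $\|S\|_2\lesssim t^{-1/2}q+f$. The first inequality in (11), with the decomposition of $j(m)$ and (9), gives $|\dot z_i|\lesssim q+f$. Together with (14), for large $t$,
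$$\dot X\le C(q+f),\qquad\dot{\mathcal G}\le-cq^2+Cf^2.\tag{17}$$
Moreover
$$\|f\|_{L^2(2^{l-1},2^l)}\le2^{-l/2}\eta_lX(2^l),\tag{18}$$
so $f$ is square integrable at infinity.

Set $H=c^{-1}\big(\mathcal G+C\int_t^\infty f^2\big)$, with the constants of (17). Then $\dot H\le-q^2$. By Lemma 6, $\liminf H\ge0$, so $H\ge0$. Apply Lemma 7, and (15) with $R=\epsilon\sqrt t$ for a small fixed $\epsilon$. For large $t$,
$$H^{1/2}\le\tfrac14\sqrt t\,q+C\big(t^{-1/2}\zeta X+\|f\|_{L^2(t,\infty)}\big).$$
Let $t_1=2^{l_1}$ be large. Lemma 3 and (17) give, for $T\ge t_1$,
$$X(T)\le C_1+C\int_{t_1}^T\big(f+t^{-1/2}\|f\|_{L^2(t,\infty)}\big)dt+C\int_{t_1}^T\zeta X\,\frac{dt}t.$$
Only $C_1$ depends on $t_1$.

Let $Y(T)=\sup_{s\ge T}(T/s)^{1/2}X(s)$, which is finite by Step 2. As $X$ is nondecreasing, $\min(T,2^l)^{1/2}2^{-l/2}X(2^l)\le Y(T)$ for all $l>l_1$. By (18), the first integral is therefore at most $3Y(T)\sum_{l>l_1}\eta_l$. By (10) and $\zeta\to0$, we can fix $t_1$ so large that
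$$X(T)\le C_1+\tfrac14Y(T)+C\int_{t_1}^T\zeta X\,\frac{dt}t\quad(T\ge t_1),\qquad C\sup_{t\ge t_1}\zeta\le\tfrac18.$$

Write this inequality at a time $s\ge T$ and multiply by $(T/s)^{1/2}$. We have
$$(T/s)^{1/2}Y(s)\le Y(T),\qquad(T/s)^{1/2}\int_T^sX\,\frac{dt}t\le2Y(T).$$
Taking the supremum over $s$ and absorbing $\frac12Y(T)$ gives
$$X(T)\le Y(T)\le2C_1+2C\int_{t_1}^T\zeta X\,\frac{dt}t.$$
By Gronwall's lemma, $X(T)\le2C_1\exp\big(2C\int_{t_1}^T\zeta\,dt/t\big)$. Since $\zeta\to0$, this gives $X\lesssim t^{1/4}$. Then $\zeta\lesssim t^{-1/8}$, and the same inequality shows that $X$ is bounded.

Thus every $z_i(t)$ converges. The gaps diverge by Lemma 6, so $N=1$. The proposition follows from Lemma 6 and $\|w\|_\infty\to0$. ∎

## 5. Rates near a single front

In this section $u_0=m_0-\bar m$, and $\Theta$ is defined with $0$ in place of $a$. We do not assume $\int u_0=0$. The function $\Theta$ is nonincreasing, $\sqrt t\,\Theta$ is nondecreasing, and $\Theta(1)\simeq\|u_0\|_1+\|u_0\|_2$. Hence
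$$\Xi(t):=\Theta(1)+\int_1^ts^{-3/4}\Theta(s)\,ds\le5\sqrt t\,\Theta(t).$$
We will use the elementary bound
$$\|g_t(\cdot-s)-g_t(\cdot+s)\|_p\lesssim t^{-(1-1/p)/2}\min(1,|s|/\sqrt t).\tag{19}$$
In particular $\|w(t)\|_1\lesssim\Theta(t)$.

**Lemma 10.** *For $t>0$, $\|\nabla e^{t\mathcal L}h\|_1\lesssim t^{-1/2}\|h\|_1$. For $t\ge1$, the remainder $E_th=e^{t\mathcal L}h-g_t*\langle h\rangle$ satisfies*
$$\|E_th\|_1+\sqrt t\,\|\nabla E_th\|_1\lesssim t^{-1}\|h\|_1.$$

*Proof.* For $t\le1$, use $e^{t\mathcal L}=e^{t\Delta}e^{-t\sigma_\beta(\Delta J)*}$. For $t\ge1$, rescale the symbol of $e^{t\mathcal L}-e^{\kappa t\Delta}$ on $\mathbb R^D$ by $\sqrt t$. It becomes
$$e^{-\kappa|\xi|^2}\Big(e^{-\sigma_\beta|\xi|^2(1-\hat J(\xi/\sqrt t))}-1\Big).$$
This is $O(1/t)$ in every Schwartz seminorm, because $\hat J\le1$, $\hat J(0)=1$ and $\nabla\hat J(0)=0$. The resulting $L^1$ kernel bounds survive periodization. Finally, the heat kernel on $\Lambda$ converges to $1$ exponentially fast in $C^1$. ∎

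**Proposition 11.** *There is $\epsilon_0>0$ with the following property. Let $m_0\in\mathcal X$, $\Theta(1)\le B$ and $1\le t_0<T^*\le\infty$. Suppose $\|m(t)-\bar m\|_\infty\le\epsilon_0$ on $[t_0,T^*)$. Then on this interval there is $\lambda(t)$, with $|\lambda|\lesssim\|m-\bar m\|_\infty$, such that $v=m-\bar m_\lambda$ satisfies*
$$\|v\|_2^2\simeq\mathcal E\lesssim t^{-1/2}\Theta^2,\qquad\|v-w\|_1\lesssim t^{-1/2}\Xi+t^{-1/4}\sqrt{\log2t}\;\Theta.\tag{20}$$
*In particular $\|v\|_1\lesssim\Theta$. The constants depend only on $B$, $t_0$ and the parameters of (1).*

*Proof.* **Step 1: coercivity.** The function $\psi*\langle m\rangle$ is $C^1$-close to $\psi*\bar m$. So it has a unique zero $\lambda(t)$, which is uniformly nondegenerate and satisfies
$$|\lambda|\lesssim\min(\|m-\bar m\|_\infty,\|m-\bar m\|_2).$$
Then $|\lambda|\le1$, $\int\psi(z-\lambda)v=0$ and $\|v\|_\infty\lesssim\epsilon_0$. Lemma 1 and Taylor's formula give $\mathcal E\simeq\|v\|_2^2$.

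For $t\le t_0$ put $\lambda(t)=t\lambda(t_0)/t_0$, so that $v(0)=u_0$. By (3) and the monotonicity of $\mathcal E$, we have $\|v\|_2\lesssim\Theta(1)$ on $[0,T^*)$.

Since $j(\bar m_\lambda)=0$,
$$j(m)=(1-\sigma_\beta J*)\nabla v+Q,\qquad v_t=\mathcal Lv+\nabla\cdot Q+\dot\lambda\,\bar m_\lambda',\tag{21}$$
where
$$Q=(\sigma_\beta-\sigma(m))J*\nabla v+(\sigma(\bar m_\lambda)-\sigma(m))J*\nabla\bar m_\lambda.$$
Pointwise, $|Q|\lesssim|v||J*\nabla v|+e^{-\alpha|z|}(|v|+|\nabla J|*|v|)$. Let $\omega=\min(1,e^{-\alpha_1(|z|-2)})$ with $0<\alpha_1\le\alpha/2$. Then
$$\|Q\|_2\le C\big(\|v\|_\infty\|\nabla v\|_2+\|\omega v\|_2\big),\qquad\|Q\|_1\le C\big(\|v\|_2\|J*\nabla v\|_2+\|\omega v\|_2\big).\tag{22}$$

Let $t\ge t_0$. Test $\mu(m)=W''(\bar m_\lambda)v+Kv+O(v^2)$ against $\omega^2v$. Since $\int\psi(z-\lambda)\omega v=0$, identity (5) and Lemma 1 give
$$(\omega^2v,\mu(m))\ge(c-C\epsilon_0-C\alpha_1^2)\|\omega v\|_2^2.$$
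Fix $\alpha_1$ and $\epsilon_0$ small, independently of $B$ and $t_0$. By Lemma 2, $\|\omega v\|_2\lesssim\|\omega\mu(m)\|_2\lesssim\mathcal I^{1/2}$. By (21), $\kappa\|\nabla v\|_2\le\|j(m)\|_2+\|Q\|_2$. Absorbing with (22), we obtain
$$\|\omega v\|_2+\|\nabla v\|_2\lesssim\mathcal I^{1/2}.\tag{23}$$
Differentiating the equation defining $\lambda$, and integrating by parts in (21), gives
$$|\dot\lambda|\lesssim\Big|\int\psi'(z-\lambda)j_1(m)\Big|\lesssim\|\omega v\|_2+\|Q\|_1.$$

Apply Lemma 4 to $v(\pm z,y)$, and recall that $\|J*\nabla v\|_2\lesssim\min(\|\nabla v\|_2,\|v\|_2)$. We obtain odd functions $V^\pm$ with $V^\pm_t=\mathcal LV^\pm+\nabla\cdot Q^\pm$ and
$$\|Q^\pm\|_1\lesssim\Theta(1)\quad(t\le t_0),\qquad\|Q^\pm\|_1\lesssim\min(\mathcal I,\mathcal E)^{1/2}\quad(t\ge t_0).\tag{24}$$

**Step 2: energy decay.** Now let $X(t)=\Theta(1)+\int_{t_0}^t\mathcal I^{1/2}$. By (23),
$$\|v\|_2\lesssim\sum_\pm\|\langle V^\pm\rangle\|_2+\mathcal I^{1/2},\qquad\|\nabla V^\pm\|_2\lesssim\mathcal I^{1/2}.$$
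Split frequencies at $1/R$, with $R\ge1$, and use (6), (19) and (24):
$$\mathcal E^{1/2}\lesssim R\,\mathcal I^{1/2}+R^{-3/2}X+t^{-1/4}\Theta.$$
Take $R=\epsilon\sqrt t$ with $\epsilon$ small. When $\epsilon\sqrt t<1$, use $\mathcal E^{1/2}\lesssim X$ instead. Then Lemma 3 applies with
$$H=\mathcal E,\qquad q=\mathcal I^{1/2},\qquad p=C(t^{-3/4}X+t^{-1/4}\Theta).$$
Its first conclusion gives $X(T)\lesssim\Xi(T)+\int_{t_0}^Tt^{-5/4}X$. So $X\lesssim\Xi$ by Gronwall's lemma. Hence $\sqrt t\,p(t)\lesssim t^{-1/4}\sqrt T\,\Theta(T)$ for $t\le T$. The second conclusion then gives $\mathcal E(T)^{1/2}\lesssim T^{-1/4}\Theta(T)$.

**Step 3: the $L^1$ estimate.** For $T\le2t_0$ it follows from (3). For $T\ge2t_0$, write
$$V^\pm(T)=e^{T\mathcal L}V^\pm(0)+\int_0^T\nabla\cdot e^{(T-s)\mathcal L}Q^\pm(s)\,ds.\tag{25}$$
By Lemma 10 and (24), the integral over $[0,T/2]$ is $O(T^{-1/2}\Xi(T))$ in $L^1$. On $[T/2,T-1]$ use Cauchy–Schwarz and $\int_{T/2}^T\mathcal I\le\mathcal E(T/2)$. On $[T-1,T]$ use $\|Q^\pm\|_1\lesssim\mathcal E^{1/2}$. This gives
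$$\int_{T/2}^T(T-s)^{-1/2}\|Q^\pm\|_1\,ds\lesssim\sqrt{\log2T}\;\mathcal E(T/2)^{1/2}\lesssim T^{-1/4}\sqrt{\log2T}\;\Theta(T).\tag{26}$$
By Lemma 10 and (19), $e^{T\mathcal L}V^\pm(0)$ differs from $w(\pm z,T)$ by $O(T^{-1/2}\Theta(1))$ in $L^1(z>0)$. Finally, $V^\pm(T)$ differs from $v(\pm z,y,T)$ in $L^1(z>0)$ by at most $\|v\|_{L^1(|z|\le1)}\lesssim\mathcal E(T)^{1/2}$. This proves (20). ∎

## 6. Proofs of the theorems

In the setting of Proposition 11, conservation of mass gives
$$2m_\beta\lambda(t)=\int v(t)-\int u_0,\qquad\text{hence}\qquad\|m(t)-\bar m\|_1\le2\|v(t)\|_1+\Big|\int u_0\Big|.\tag{27}$$

**Proof of Theorem 1.** Translate so that $a_\infty=0$ in Proposition 9. Then Proposition 11 applies with some $t_0$ and $T^*=\infty$. We have $\lambda\to0$ and $\|v\|_1\to0$, so (27) forces $\int u_0=0$. Thus $a=a_\infty$.

The bounds for $t\ge t_0$ follow from (20) and (27). For $1\le t\le t_0$ they follow from (3) and the Taylor bound $\mathcal E\lesssim\|m-\bar m\|_2^2$. Also $\mathcal E\ge0$, since it decreases to $0$. It remains to choose $t_0$ uniformly.

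*Lyapunov stability.* For $t\ge1$ solutions are uniformly Lipschitz, so smallness of $m-\bar m$ in $L^1$ implies smallness in $L^\infty$. Let $\|m_0-\bar m\|_1$ be small; then so is $\Theta(1)$. By (3), Proposition 11 applies with $t_0=1$ on a maximal interval $[1,T^*)$. There (27) gives $\|m-\bar m\|_1\lesssim\Theta(1)$, and so $\|m-\bar m\|_\infty\le\epsilon_0/2$. Hence $T^*=\infty$. We have found $\epsilon_1>0$ such that
$$\|m_0-\bar m\|_1<\epsilon_1\quad\Longrightarrow\quad\|m(t)-\bar m\|_\infty\le\epsilon_0\ \text{ for all }t\ge1.\tag{28}$$

*Compactness.* Let $\mathcal K$ be tight. Then $a$ and $\Theta(1)$ are bounded on $\mathcal K$, and we may translate each datum so that $a=0$. By (3) with $\varpi=\min(1,(1+|z|)/R)$, the set $\{m(1):m_0\in\mathcal K\}$ is tight. It is also equicontinuous, so its closure in the $L^1$ metric is compact.

Every solution starting in this closure converges to $\bar m$ in $L^1$, and so enters the open ball in (28). By (3) and a finite covering, the entry times are bounded. So one $t_0$ serves for all of $\mathcal K$. ∎

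**Proof of Theorem 2.** (a) Here $\sqrt t\,\Theta(t)$ increases to infinity. Dominated convergence, with majorant $s^{-5/4}$, gives $\Xi(t)=o(\sqrt t\,\Theta(t))$. Now use (20).

(b) Here $\Theta\lesssim t^{-1/2}$, so $\int_0^\infty\|Q^\pm\|_1\lesssim\Xi(\infty)<\infty$. Since $V^\pm(0)$ is odd with finite first moment, it equals $\partial_z\Phi^\pm$ with $\Phi^\pm\in L^1$ and $\int\Phi^\pm=-\int zV^\pm(0)$. By Lemma 10, for any vector field $\Phi\in L^1$ and fixed $s$,
$$\sqrt T\,\Big\|\nabla\cdot e^{(T-s)\mathcal L}\Phi-g_T'\int\Phi_1\Big\|_1\to0.$$
In (25), use dominated convergence on $[0,T/2]$ and (26) on $[T/2,T]$. This gives $\|V^\pm(T)+M_\pm g_T'\|_1=o(T^{-1/2})$, where
$$M_\pm=\int zV^\pm(0)\,dx-\int_0^\infty\!\!\int Q_1^\pm\,dx\,ds.\tag{29}$$
Since $\|v\|_{L^1(|z|\le1)}\lesssim T^{-3/4}$, the claim on $v$ follows. The formula for $\lambda$ follows from (27) and $\int_0^\infty|g_t'|=g_t(0)$.

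(c) The upper bounds follow from Theorem 1. For odd data the solution stays odd in $z$, so $\lambda\equiv0$. By Cauchy–Schwarz,
$$\mathcal E\gtrsim\|v\|_2^2\gtrsim t^{-1/2}\|v\|^2_{L^1(|z|\le\sqrt t)}.$$
It therefore suffices to show $\|v\|_{L^1(|z|\le\sqrt t)}\gtrsim t^{-\gamma/2}$.

For the power-law data, $\Theta\simeq t^{-\gamma/2}$. The kernel in (2) is positive. Keeping only $\sqrt t\le s\le2\sqrt t$ gives $\|w\|_{L^1(|z|\le\sqrt t)}\gtrsim t^{-\gamma/2}$, and (a) finishes this case.

For $\gamma=1$, take $u_0=R^{-1/2}\operatorname{sgn}(z)\mathbf 1_{R\le|z|\le R+1}$ with $R$ large. By (28), Proposition 11 applies with $t_0=1$ and constants independent of $R$. We have $\Theta(t)\lesssim R^{-1/2}\min(1,R/\sqrt t)$, so $\Xi(\infty)\lesssim1$. Then (29) gives $M_+\ge2\sqrt R-C>0$, and (b) finishes the proof. ∎
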